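\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hX}{\hat{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Products of dual factorial $P$- and $Q$-functions]{A Littlewood--Richardson rule for dual factorial $P$- and $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At $\beta=0$, the factorial $gp$- and $gq$-functions of Nakagawa and Naruse represent Schubert classes in the torus-equivariant homology of infinite isotropic Grassmannians. We give a Littlewood--Richardson rule for these classes in types B, C and D. Each structure constant is a sum of products of positive roots, indexed by explicit sequences of moves on signed permutations. More generally, we obtain such a formula for the expansion of the double Stanley function of every signed permutation in factorial Schur $P$- or $Q$-functions. As applications, we compute the coproduct of all double Schubert polynomials of these types and a family of equivariant structure constants of the symplectic affine Grassmannian.
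\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The torus-equivariant $K$-homology groups of the infinite Lagrangian and maximal orthogonal Grassmannians are commutative rings. Their Schubert bases are represented by the factorial $gp$- and $gq$-functions of Nakagawa and Naruse \cite{NN}. Brahma, Ikeda, Iwao and Yang \cite{BIIY} studied these functions by means of neutral fermions and determined how they transform under a change of the parameters $b=(b_1,b_2,\ldots)$.

The central question about a Schubert basis is how to multiply it. We answer this question in equivariant homology, that is, at $\beta=0$. In type C the basis consists of the dual factorial $P$-functions $\hP_\lambda(y\,|\,b)=gp_\lambda(y\,|\,b)|_{\beta=0}$, indexed by strict partitions. A product
\[
\hP_\lambda(y\,|\,b)\,\hP_\mu(y\,|\,b)=\sum_{\nu}d_{\lambda\mu}^{\nu}(b)\,\hP_\nu(y\,|\,b)
\]
is in general an infinite sum. For instance, $\hP_1^2=\hP_2+(b_1-b_2)\hP_3+2b_1\hP_{2,1}+\cdots$. Ikeda, Iwao and Shimozono \cite[\S\,2.4]{IIS} single out the case where $\lambda$ has one row as a fundamental open problem.

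We give a rule for all $\lambda,\mu,\nu$, in each of the types B, C and D (Theorem \ref{thm:LR}). It expresses $d^\nu_{\lambda\mu}(b)$ as a sum over \emph{plays} of a game on signed permutations. Every nonzero term has the form
\begin{equation}\label{eq:weight}
2^{m}\prod_{(k,j)\in A}(b_k+b_j)\prod_{(k,j)\in A'}(b_k-b_j),
\qquad k<j\ \text{ for all }(k,j)\in A',
\end{equation}
where $A$ and $A'$ are sets of ordered pairs, and $m=0$ in types C and D. Thus the rule is free of cancellation and is positive in the sense of Graham.

The rule is a special case of a formula for specializations of the double Schubert polynomials of Ikeda, Mihalcea and Naruse (Theorem \ref{thm:main}). That formula expands the double Stanley function of an arbitrary signed permutation in factorial Schur $P$- or $Q$-functions (Theorem \ref{thm:Stanley}). It also computes structure constants of the affine Grassmannian of $\mathrm{Sp}_{2n}(\mathbb C)$ (Corollary \ref{cor:affine}). We do not obtain a rule for $\beta\ne0$; see \S\,\ref{sec:K}.

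At $b=0$, our two expansions are given by the shifted Littlewood--Richardson rule \cite{St} and by the rules of Kra\'skiewicz and Billey \cite{Kr,Bi}. Their equivariant counterparts in type A are the dual Littlewood--Richardson polynomials of Molev \cite{Mo} and the double Edelman--Greene coefficients of Lam, Lee and Shimozono \cite{LLS}. For the latter, Anderson \cite{An} proved geometrically a refined positivity analogous to \eqref{eq:weight}, and Gregory, Hamaker and Yu \cite{GHY} found a positive formula in the vexillary case. See \cite{CFXY} for related rules in type A. To our knowledge, no positive formula for general $b$ has appeared in types B, C or D.

The difficulty lies in the signs. The equivariant transition recursion produces factors $b_k-b_j$ both with $k<j$ and with $k>j$. We instead move the specialized variables through a signed permutation in two stages. First all of them are moved past the negative entries, which creates only the factors $b_k+b_j$. Then they are removed one at a time, and a ballot condition forces $k<j$ in every surviving factor $b_k-b_j$.

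The individual steps have well-known sources. Specializing one variable is the pattern map of Bergeron and Sottile \cite{BS}, and Samuel \cite{Sa} gave a formula for it on double Schubert polynomials of type A. Relations between such specializations and divided differences are used in \cite{NST,ST}. Combining a simple reflection with the Chevalley formula is the idea of Knutson's recurrence \cite{Kn}. A ballot condition also governs the signs in Molev's rule \cite{Mo2}. Our contribution is the two-stage procedure and the proof of its positivity.

In \S\,\ref{sec:prelim} we recall the double Schubert polynomials and the dual factorial functions. In \S\,\ref{sec:marked} we define the game and prove the specialization formula. In \S\,\ref{sec:structure} we derive the Littlewood--Richardson rule and the other applications.

\section{Double Schubert polynomials and dual factorial functions}\label{sec:prelim}

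We fix a type $\mathrm X\in\{\mathrm B,\mathrm C,\mathrm D\}$ and treat the three types together.

\subsection{Preliminaries on Weyl groups and strict partitions}

Let $W_\infty$ be the group of bijections $w$ of $\mathbb Z\setminus\{0\}$ that move finitely many integers and satisfy $w(-i)=-w(i)$. We write $\bar\imath=-i$ and use the one-line notation $w(1)\,w(2)\cdots$. For $c\neq q$, let $t_{cq}$ be the reflection that exchanges $c$ with $q$ and $\bar c$ with $\bar q$. The Coxeter generators are $s_0=t_{\bar11}$ and $s_i=t_{i,i+1}$ for $i\ge1$. Put
\[
W_n=\langle s_0,\ldots,s_{n-1}\rangle,\qquad S_n=\langle s_1,\ldots,s_{n-1}\rangle,\qquad S_\infty=\textstyle\bigcup_n S_n .
\]
In types B and C, let $W^{\mathrm X}=W_\infty$. In type D, let $W^{\mathrm X}$ be the subgroup of elements with an even number of negative entries.

For a word $\ba=a_1\cdots a_l$ in the letters $0,1,2,\ldots$, put $s_\ba=s_{a_1}\cdots s_{a_l}$. Let $|\ba|$ be the number of letters of $\ba$, where in type D the letter $0$ is not counted. For $w\in W_\infty$, let $\ell(w)$ be the minimum of $|\ba|$ over the words with $s_\ba=w$. This minimum is attained by every shortest word for $w$, and on $W^{\mathrm X}$ it is the Coxeter length of type X. We say that $u\cdot\ba$ is \emph{reduced} if $\ell(us_\ba)=\ell(u)+|\ba|$.

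For a strict partition $\lambda$, let $w_\lambda\in W^{\mathrm X}$ be the element with increasing one-line notation whose negative entries are the $\overline{\lambda_i}$ in types B and C, and the $\overline{\lambda_i+1}$ in type D. In type D we first append a part $0$ if the number of parts is odd. It is standard that $\ell(w_\lambda)=|\lambda|$, and that the length-additive factorizations of $w_\nu$ in $W^{\mathrm X}$ are
\[
w_\nu=w_{\nu/\mu}\,w_\mu\qquad(\mu\subset\nu),\qquad\text{where } w_{\nu/\mu}:=w_\nu w_\mu^{-1}.
\]

\subsection{Double Schubert polynomials}

Let $S=\Q[b_1,b_2,\ldots]$, and let $\Gamma$ be the $S$-algebra generated by the odd power sums in $x=(x_1,x_2,\ldots)$. Put $R=\Gamma[z_1,z_2,\ldots]$, $z_{\bar\imath}=-z_i$ and $b_{\bar\imath}=-b_i$. The group $W_\infty$ acts on $R$ by $S$-algebra automorphisms. For $i\ge1$, $s_i$ exchanges $z_i$ and $z_{i+1}$, while
\[
s_0f(x;z_1,z_2,\ldots)=f(z_1,x_1,x_2,\ldots;-z_1,z_2,\ldots).
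\]
Put $\kappa=2,1,0$ in types B, C, D respectively, and define
\[
\partial_i=\frac{s_i-1}{z_{i+1}-z_i}\quad(i\ge1),\qquad
\partial_0=\begin{cases}\dfrac{\kappa\,(s_0-1)}{2z_1}&\text{in types B and C},\\[6pt] s_0&\text{in type D}.\end{cases}
\]
In type D, the divided difference attached to the generator $s_0s_1s_0$ of $W^{\mathrm X}$ is $\partial_0\partial_1\partial_0$. Write $\partial_\ba=\partial_{a_1}\cdots\partial_{a_l}$, and $\partial_u=\partial_\ba$ for a shortest word $\ba$ for $u\in W_\infty$. The nil-Coxeter relations give
\begin{equation}\label{eq:nil}
\partial_u\partial_\ba=\begin{cases}\partial_{us_\ba}&\text{if $u\cdot\ba$ is reduced},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
Let $\ev\colon R\to S$ be the specialization $x=0$, $z_i=b_i$, and put $E_u=\ev\circ\,\partial_u$.

\begin{thm}[\cite{IMN}]\label{thm:IMN}
There is an $S$-basis $\{\X_w(x;z)\}_{w\in W^{\mathrm X}}$ of $R$ such that $\ev(\X_w)=\delta_{w,e}$ and, for $u,w\in W^{\mathrm X}$,
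\[
\partial_u\X_w=\begin{cases}\X_{wu^{-1}}&\text{if $\ell(wu^{-1})=\ell(w)-\ell(u)$},\\0&\text{otherwise}.\end{cases}
\]
The elements $X_\lambda(x):=\X_{w_\lambda}$ form an $S$-basis of $\Gamma$. They are the factorial Schur functions $P_\lambda(x\,|\,0,b)$, $Q_\lambda(x\,|\,b)$ and $P_\lambda(x\,|\,b)$ in types B, C and D respectively.
\end{thm}

Hence $E_u(\X_w)=\delta_{u,w}$ for $u,w\in W^{\mathrm X}$. If $n\geq 2$ and $w\in W_n$, then $\X_w$ is symmetric in $z_n,z_{n+1},\ldots$, and so does not involve these variables.

We also use the double Schubert polynomials $\mathfrak S_w\in S[z]$ of type A \cite{Mac}. They form an $S$-basis of $S[z]$ and satisfy $E_u(\mathfrak S_w)=\delta_{u,w}$ for $u,w\in S_\infty$. Those with $w\in S_n$ form a basis of
\[
H_n=\operatorname{span}_S\{z_1^{m_1}\cdots z_{n-1}^{m_{n-1}}\mid 0\le m_i\le n-i\}.
\]
In particular $H_n$ is stable under $\partial_i$ for $i\ge1$, and is annihilated by $\partial_i$ for $i\ge n$. For $u\in S_\infty$, the value $E_u(f)$ depends only on $f|_{x=0}$. Therefore
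\begin{equation}\label{eq:x0}
\X_w|_{x=0}=\mathfrak S_w\quad\text{if }w\in S_\infty,\qquad \X_w|_{x=0}=0\quad\text{otherwise}.
\end{equation}

The next lemma is a case of the Chevalley formula \cite{KK} in which all the correction terms have the same sign. Put $\kappa_{cq}=\kappa$ if $c=\bar q$, and $\kappa_{cq}=1$ otherwise.

\begin{lem}\label{lem:Chev}
Let $u\in W_\infty$ and $q\ge1$. Suppose that $u(q)<u(q')$ for all $q'>q$. Then for $f\in R$,
\[
E_u(z_qf)=b_{u(q)}E_u(f)-\sum_c\kappa_{cq}\,E_{ut_{cq}}(f),
\]
where $c$ runs over the nonzero integers with $c<q$ and $\ell(ut_{cq})=\ell(u)-1$.
\end{lem}

\begin{proof}
For every nonzero integer $a$ we have $\partial_i(z_af)=z_{s_i(a)}\partial_if+\epsilon f$. Here $\epsilon=0$ if $s_i(a)=a$. Otherwise $\epsilon$ is the sign of $s_i(a)-a$, multiplied by $\kappa$ when $i=0$.

Apply this identity along a shortest word for $u$, from right to left. We obtain $z_{u(q)}\partial_uf$, together with one term for each letter at which the wire starting at $q$ crosses another wire, starting at some $c$. These $c$ are exactly the integers such that $u$ reverses the order of $c$ and $q$, and each occurs once. By hypothesis they all satisfy $c<q$, so $\epsilon=-\kappa_{cq}$. The word with that letter deleted has product $ut_{cq}$. The lemma now follows from \eqref{eq:nil}.
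\end{proof}

\subsection{Dual factorial functions and double Stanley functions}

The dual factorial functions $\hX_\lambda(y)$ are the symmetric power series over $S$ defined by
\begin{equation}\label{eq:Cauchy}
\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\sum_\lambda X_\lambda(x)\,\hX_\lambda(y).
\end{equation}
In types C and B they are the functions $gp_\lambda(y\,|\,b)$ and $gq_\lambda(y\,|\,b)$ of \cite{NN,BIIY} at $\beta=0$. For type D, see \cite{NN,BIS}. The left side of \eqref{eq:Cauchy} is multiplicative in the alphabet $x$. Hence the same coefficients $d^\nu_{\lambda\mu}\in S$ occur in the two expansions
\begin{equation}\label{eq:d}
\hX_\lambda\hX_\mu=\sum_\nu d^\nu_{\lambda\mu}\hX_\nu,\qquad
X_\nu(x,x')=\sum_{\lambda,\mu}d^\nu_{\lambda\mu}X_\lambda(x)X_\mu(x').
\end{equation}

In analogy with \cite{LLS}, define the \emph{double Stanley function} $F_w$ of $w\in W^{\mathrm X}$ and its coefficients $j^w_\lambda\in S$ by
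\[
F_w(x)=\X_w(x;b_1,b_2,\ldots)=\sum_\lambda j^w_\lambda\,X_\lambda(x).
\]

\begin{prop}\label{prop:coproduct}
For $w\in W^{\mathrm X}$ we have
\[
\X_w(x,x';z)=\sum F_{w'}(x)\,\X_{w''}(x';z),
\]
where the sum runs over the length-additive factorizations $w=w'w''$ in $W^{\mathrm X}$. In particular, $d^\nu_{\lambda\mu}=j_\lambda^{w_{\nu/\mu}}$ if $\mu\subset\nu$, and $d^\nu_{\lambda\mu}=0$ otherwise.
\end{prop}

\begin{proof}
Regard $x$ as constant, and let the $\partial_i$ act on $(x';z)$. The substitution $f\mapsto f(x,x';z)$ commutes with these operators. So the coefficient of $\X_{w''}(x';z)$ is $(\partial_{w''}\X_w)(x,x';z)$ evaluated at $x'=0$, $z=b$. Theorem \ref{thm:IMN} gives the first assertion. For the second, take $w=w_\nu$ and compare with \eqref{eq:d}.
\end{proof}

\section{Marked permutations}\label{sec:marked}

In this section we define the game and state the specialization formula (Theorem \ref{thm:main}). It rests on two lemmas, which are proved in \S\,\ref{sec:crossing} and \S\,\ref{sec:ballot}.

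\subsection{Marked permutations and moves}

A \emph{marked permutation} $v=v_1v_2\cdots$ is obtained from the one-line notation of some $u\in W_\infty$ by inserting finitely many distinct symbols $*_k$ with $k\geq1$. We call these symbols \emph{marks}, and the numbers $u(q)$ \emph{entries}. Let $\sub_v$ be the $\Gamma$-algebra endomorphism of $R$ given by
\[
z_i\mapsto\begin{cases}b_k&\text{if $v_i=*_k$},\\ z_q&\text{if $v_i$ is the entry $u(q)$},\end{cases}
\]
and put $E_v=E_u\circ\sub_v$. If $u\in W^{\mathrm X}$, then $E_v(f)$ is the coefficient of $\X_u$ in $\sub_v(f)$.

An entry $v_{i+1}=u(q)$ is \emph{movable} if it is smaller than every entry to its right, and one of the following holds: $v_i$ is a mark; $v_i$ is a larger entry; or $i=0$ and $u(q)<0$. A \emph{move} of this entry produces a new marked permutation. It has a weight, and it may record the letter $i$. If $v_i$ is not a mark, there is one move.
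\begin{enumerate}
\item[(M1)] Exchange $v_i$ and $v_{i+1}$, or change the sign of $v_1$ if $i=0$. Record $i$. The weight is $1$.
\end{enumerate}
If $v_i=*_k$, the entry \emph{crosses} the mark. We exchange $v_i$ and $v_{i+1}$, and then choose one of the following.
\begin{enumerate}
\item[(M2)] Record nothing. The weight is $1$.
\item[(M3)] Record $i$. The weight is $b_k-b_{u(q)}$.
\item[(M4)] Choose $c<q$ with $\kappa_{cq}\neq0$ and $\ell(ut_{cq})=\ell(u)-1$. Replace $u$ by $ut_{cq}$, leaving the marks in place. Record $i$. The weight is $\kappa_{cq}$.
\end{enumerate}
In (M4) we necessarily have $u(c)>u(q)$. If the entry is $u(q)=\bar\jmath$, the weight in (M3) is $b_k+b_j$.

\begin{lem}[Crossing Lemma]\label{lem:crossing}
Fix a movable entry of $v$. Then
\[
E_v=\sum \wt\cdot E_{v'}\circ\partial_\ba ,
\]
where the sum runs over the moves $v\to v'$ of that entry, $\wt$ is the weight of the move, and $\ba$ is the recorded word, which has at most one letter.
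\end{lem}

\subsection{The specialization formula}

Fix $n\ge2$. Let $v$ be a marked permutation with $u\in W_n\cap W^{\mathrm X}$, whose marks are $*_1,\ldots,*_n$ in this order from left to right. A \emph{play} from $v$ consists of the rounds $0,1,\ldots,n$ described below. In round $k$, the recorded letters are written from right to left and form a word $\ba_k$.

\smallskip
\emph{Round $0$.} While there is a negative entry, move the smallest entry. At the end, the entries form a permutation $u_0\in S_n$, and the marks occupy positions $p_1<\cdots<p_n$.

\smallskip
\emph{Round $k$, for $1\le k\le n$.} Insert the single mark $*_k$ into $u_{k-1}$ so that it occupies position $p_k$. While the mark is in a position less than $n$, move the smallest of the entries to its right. At the end, the entries form a permutation $u'_k$. Put $u_k=u_k's_{\ba_k}$.

\smallskip
We require that all recorded letters are less than $n$, and that $u'_k\cdot\ba_k$ for $1\le k\le n$ and $u_n\cdot\ba_0$ are reduced. The \emph{outcome} of the play is $u_ns_{\ba_0}\in W_n$. Its \emph{weight} is the product of the weights of its moves.

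The entries chosen above are clearly movable. Each round terminates, for the following reason. The moves (M1) and (M4) lower the permutation in the Bruhat order of $W_\infty$. The moves (M2) and (M3) preserve the permutation. In round $0$ they reduce the number of pairs formed by a mark and a negative entry to its right, and in the later rounds they advance the mark. Thus there are finitely many plays, and $u_k\in S_n$ for all $k$.

\begin{lem}[Ballot Lemma]\label{lem:ballot}
The weight of a play is either zero or of the form \eqref{eq:weight}, with $m=0$ in types C and D.
\end{lem}

\begin{thm}\label{thm:main}
For $v$ as above and $w\in W_n\cap W^{\mathrm X}$, we have
\[
E_v(\X_w)=\sum_\pi\wt(\pi),
\]
where $\pi$ runs over the plays from $v$ with outcome $w$. Every nonzero term has the form \eqref{eq:weight}.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{lem:ballot}. Repeated use of Lemma \ref{lem:crossing} gives
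\[
E_v(\X_w)=\sum\wt\cdot E_{v^0}(\partial_{\ba_0}\X_w),
\]
where the sum runs over all ways to carry out round $0$, and $v^0$ is the final marked permutation. For the moment the letters are unrestricted.

In type D, the parity of the number of negative entries changes exactly when the letter $0$ is recorded. So $s_{\ba_0}\in W^{\mathrm X}$ in all types. By \eqref{eq:nil} and Theorem \ref{thm:IMN}, $\partial_{\ba_0}\X_w$ is zero or equals $\X_{w'}$ for some $w'\in W_n$. It is zero if $\ba_0$ contains a letter $\geq n$. By \eqref{eq:x0}, the polynomial $h=(\partial_{\ba_0}\X_w)|_{x=0}$ lies in $H_n$.

Let $\sigma_k$ be the substitution
\[
z_i\mapsto z_i\quad(i<p_k),\qquad z_{p_k}\mapsto b_k,\qquad z_i\mapsto z_{i-1}\quad(i>p_k).
\]
Then $\sub_{v^0}=\sigma_1\sigma_2\cdots\sigma_n$. Since $u_0\in S_n$, we get
\[
E_{v^0}(\partial_{\ba_0}\X_w)=E_{u_0}\sigma_1\sigma_2\cdots\sigma_n(h).
\]
The bounds on the exponents show that each $\sigma_k$ preserves $H_n$.

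Now $E_{u_{k-1}}\sigma_k$ is the functional of the marked permutation with which round $k$ begins. We apply Lemma \ref{lem:crossing} along that round and restrict to $H_n$. The space $H_n$ is stable under the recorded operators, and a letter $\geq n$ annihilates it. A mark in a position $\geq n$ has no effect on it. Hence, as functionals on $H_n$,
\[
E_{u_{k-1}}\sigma_k=\sum\wt\cdot E_{u_k'}\partial_{\ba_k}=\sum\wt\cdot E_{u_k}.
\]
By \eqref{eq:nil}, the last sum runs over the ways to carry out round $k$ in which all letters are less than $n$ and $u'_k\cdot\ba_k$ is reduced.

Using this identity for $k=1,\ldots,n$ in turn, we obtain
\[
E_v(\X_w)=\sum\wt\cdot E_{u_n}(\partial_{\ba_0}\X_w).
\]
Finally, $E_{u_n}(\partial_{\ba_0}\X_w)$ equals $1$ if $u_n\cdot\ba_0$ is reduced with product $w$, and equals $0$ otherwise.
\end{proof}

\subsection{Proof of the Crossing Lemma}\label{sec:crossing}

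Let the movable entry be $v_{i+1}=u(q)$.

Suppose that $v_i$ is not a mark, and let $v'$ be the result of (M1). The marks of $v$ and $v'$ are in the same positions, and
\[
\sub_{v'}\circ\,\partial_i=\partial_{q-1}\circ\sub_v .
\]
This includes the case $i=0$, in which $q=1$. Since $s_{q-1}$ is a right descent of $u$, we have $E_u=E_{us_{q-1}}\partial_{q-1}$. Therefore $E_v=E_{v'}\partial_i$.

Suppose that $v_i=*_k$, and let $v'$ be obtained by exchanging $v_i$ and $v_{i+1}$. Then $\sub_v=\sub_{v'}\circ\,s_i$, and $\sub_{v'}$ sends $z_i$ to $z_q$ and $z_{i+1}$ to $b_k$. The identity $s_i=1+(z_{i+1}-z_i)\partial_i$ gives
\[
E_v(f)=E_{v'}(f)+E_u\bigl((b_k-z_q)\sub_{v'}(\partial_if)\bigr).
\]
The entry $u(q)$ is smaller than all entries to its right, so Lemma \ref{lem:Chev} applies. It yields
\[
E_v(f)=E_{v'}(f)+(b_k-b_{u(q)})E_{v'}(\partial_if)+\sum_c\kappa_{cq}E_{ut_{cq}}\bigl(\sub_{v'}(\partial_if)\bigr).
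\]
These terms correspond to (M2), (M3) and (M4) respectively. \qed

\subsection{Proof of the Ballot Lemma}\label{sec:ballot}

Consider a play of nonzero weight. The moves other than (M3) have weight $1$, except that (M4) may have weight $2$ in type B. So it suffices to examine the moves (M3).

\smallskip
\emph{Round $0$.} Here a move (M3) has weight $b_k+b_j$, where the smallest entry $\bar\jmath$ crosses $*_k$. After any move of $\bar\jmath$, either this entry lies further to the left, or it has disappeared and all entries exceed $\bar\jmath$. For (M4), these two alternatives are the cases $c>0$ and $c<0$. Hence the smallest entry never decreases, and $\bar\jmath$ crosses $*_k$ at most once. This gives the first product in \eqref{eq:weight}.

\smallskip
\emph{Rounds $1,\ldots,n$.} We prove by induction on $k$ that
\begin{equation}\label{eq:ballot}
u_k^{-1}(j)\le p_k\qquad\text{for all }1\le j\le k,
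\end{equation}
and that every move (M3) in round $k$ has weight $b_k-b_j$ with $j>k$, each $j$ occurring at most once. For $k=0$, condition \eqref{eq:ballot} is empty. If $p_k\ge n$, round $k$ has no moves, and \eqref{eq:ballot} holds because $u_k\in S_n$. So assume that $p_k<n$.

By induction and the inequality $p_{k-1}<p_k$, the entries $1,\ldots,k-1$ begin round $k$ to the left of the mark. All entries are positive, so a move (M4) has $0<c<q$. It exchanges the entry that has just crossed with a larger entry, which is also to the left of the mark. Thus no entry ever returns to the right of the mark. Each entry crosses at most once, and each entry that crosses is at least $k$. A move (M3) of the entry $k$ has weight $b_k-b_k=0$, so it does not occur. This proves the assertion about the weights.

It remains to prove \eqref{eq:ballot}. The entry displaced by a move (M4) is larger than the crossing entry, and hence larger than $k$. So an entry $j\le k$ keeps its position once its crossing move is complete, or throughout the round if it starts on the left of the mark. All letters of $\ba_k$ are at least $p_k$. Consequently, an entry in a position less than $p_k$ in $u'_k$ has the same position in $u_k=u_k's_{\ba_k}$. This settles every $j\le k$ that starts on the left of the mark.

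The only remaining case is that $k$ starts on the right of the mark. Then it is the first entry to cross, and it does so with $i=p_k$. If it crosses by (M4), it lands in a position less than $p_k$, and we conclude as before. If it crosses by (M2), it lands in position $p_k$ and records nothing. All other moves of the round have $i>p_k$, so $s_{\ba_k}$ fixes the position $p_k$. Hence $u_k(p_k)=k$. This proves \eqref{eq:ballot} and completes the induction. \qed

\section{Structure constants}\label{sec:structure}

\subsection{Expansion of double Stanley functions and the Littlewood--Richardson rule}

For $w_\lambda\in W_n$, put
\[
v_\lambda=*_1\,*_2\cdots*_n\,w_\lambda(1)\,w_\lambda(2)\cdots .
\]

\begin{thm}\label{thm:Stanley}
Let $w\in W^{\mathrm X}$ and let $\lambda$ be a strict partition. Choose $n\ge2$ with $w,w_\lambda\in W_n$. Then $j^w_\lambda$ is the sum of the weights of the plays from $v_\lambda$ with outcome $w$.
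\end{thm}

\begin{proof}
The polynomial $\X_w$ involves only $z_1,\ldots,z_{n-1}$ among the $z_i$. Thus $\sub_{v_\lambda}(\X_w)=F_w$, and $E_{v_\lambda}(\X_w)=E_{w_\lambda}(F_w)=j^w_\lambda$. Now apply Theorem \ref{thm:main}.
\end{proof}

Together with Proposition \ref{prop:coproduct}, this gives a positive formula for the coefficient of $X_\lambda(x)\X_{w''}(x';z)$ in the coproduct of any double Schubert polynomial of type B, C or D. The Grassmannian case is the following rule.

\begin{thm}[Littlewood--Richardson rule]\label{thm:LR}
Let $\lambda,\mu,\nu$ be strict partitions, and choose $n\ge2$ with $w_\lambda,w_\nu\in W_n$. If $\mu\not\subset\nu$, then $d^\nu_{\lambda\mu}=0$. If $\mu\subset\nu$, then
\[
d^\nu_{\lambda\mu}=\sum_\pi\wt(\pi),
\]
where $\pi$ runs over the plays from $v_\lambda$ with outcome $w_{\nu/\mu}$. Every nonzero term has the form \eqref{eq:weight}.
\end{thm}

\begin{proof}
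Combine Proposition \ref{prop:coproduct}, Theorem \ref{thm:Stanley} and Lemma \ref{lem:ballot}.
\end{proof}

\begin{example}
Consider type C with $n=3$ and $\lambda=(1)$, so that $v_\lambda=*_1*_2*_3\bar1\,2\,3\cdots$. The entry $\bar 1$ must cross $*_3$ by (M2), because the letter $3$ is not allowed. Round $0$ can then be completed in seven ways.
\[
\begin{array}{cc|ccc}
\text{crossing of }*_2&\text{crossing of }*_1&\ba_0&\text{weight}&p_1\\\hline
\text{(M2)}&\text{(M2)}&0&1&2\\
\text{(M2)}&\text{(M3)}&01&2b_1&2\\
\text{(M2)}&\text{(M4)}&1&1&2\\
\text{(M3)}&\text{(M2)}&02&b_1+b_2&2\\
\text{(M3)}&\text{(M3)}&012&2b_1(b_1+b_2)&2\\
\text{(M3)}&\text{(M4)}&12&b_1+b_2&2\\
\text{(M4)}&\text{none}&2&1&1
\end{array}
\]
In every case $u_0=e$ and $p_2=3$, so only round $1$ has further moves. In that round the entry $2$ crosses $*_1$, either by (M2), or by (M3) with the letter $2$ and the weight $b_1-b_2$. In the last row the entry $1$ crosses first, and only (M2) gives it a nonzero weight. The outcomes $s_1$, $s_2s_1$, $s_0s_1$ and $s_0s_2$ give, respectively,
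\[
d^{(2)}_{(1)(1)}=1,\qquad d^{(3)}_{(1)(1)}=b_1-b_2,\qquad d^{(2,1)}_{(1)(1)}=2b_1,
\]
\[
d^{(3,1)}_{(1)(2)}=(b_1+b_2)+(b_1-b_2).
\]
\end{example}

\begin{example}
Consider type C with $n=2$ and $\lambda=(2,1)$, so that $v_\lambda=*_1*_2\bar2\,\bar1\cdots$. There are two plays. If $\bar 2$ crosses $*_1$ by (M2), the outcome is $s_0s_1s_0$ and the weight is $1$. If it crosses by (M3), the outcome is $s_0s_1s_0s_1$ and the weight is $b_1+b_2$. The choice (M4) leads to $\ba_0=011$, which is not reduced.
\end{example}

\subsection{The symplectic affine Grassmannian}

Let $\mathrm X=\mathrm C$ and $n\geq2$. The affine Weyl group of $\mathrm{Sp}_{2n}(\mathbb C)$ is generated by $W_n$ and one more reflection, which in this subsection we denote by $s_n$. It acts on symmetric power series in $y$ with coefficients in $\Q[b_1,\ldots,b_n]$ as follows. For $0<i<n$, $s_i$ exchanges $b_i$ and $b_{i+1}$. The reflection $s_n$ changes the sign of $b_n$. The reflection $s_0$ changes the sign of $b_1$ and then multiplies by $\Omega(b_1)$, where
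\[
\Omega(a)=\prod_j\frac{1+ay_j}{1-ay_j}.
\]
Put $A_i=\alpha_i^{-1}(s_i-1)$, where $\alpha_0=2b_1$, $\alpha_i=b_{i+1}-b_i$ for $0<i<n$, and $\alpha_n=-2b_n$. For an affine Grassmannian element $u$ with reduced word $i_1\cdots i_l$, put $\hP^{(n)}_u=A_{i_1}\cdots A_{i_l}(1)$. By \cite[Theorem 1.1]{IIS}, these functions represent the Schubert basis of the equivariant homology ring of the affine Grassmannian of $\mathrm{Sp}_{2n}(\mathbb C)$.

\begin{cor}\label{cor:affine}
Let $u,u'$ be affine Grassmannian elements, and let $\nu$ be a strict partition with $\nu_1\le n$. If $u=w_\lambda$ and $u'=w_\mu$ with $\lambda,\mu\subset\nu$, then the coefficient of $\hP^{(n)}_{w_\nu}$ in $\hP^{(n)}_u\hP^{(n)}_{u'}$ is the polynomial $d^\nu_{\lambda\mu}$ of Theorem \ref{thm:LR}. In all other cases this coefficient is zero.
\end{cor}

\begin{proof}
Let $\langle\,,\rangle$ be the $S$-bilinear pairing with $\langle\hX_\lambda,X_\mu\rangle=\delta_{\lambda\mu}$. By \eqref{eq:Cauchy},
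\[
\langle\Omega(\gamma_1)\cdots\Omega(\gamma_r),g\rangle=g(\gamma_1,\ldots,\gamma_r)\qquad(g\in\Gamma).
\]
On $\Gamma[z_1,\ldots,z_n]$, let $\tau_i=s_i$ and $\partial'_i=\partial_i$ for $i<n$. Let $\tau_n$ change the sign of $z_n$, and put $\partial'_n=(-2z_n)^{-1}(\tau_n-1)$.

For any word $i_1\cdots i_l$, the series $s_{i_1}\cdots s_{i_l}(1)$ is a product of factors $\Omega(\gamma_k)$, one for each $k$ with $i_k=0$. Here $\gamma_k$ is the image of $b_1$ under the signed permutation of the parameters induced by $s_{i_1}\cdots s_{i_{k-1}}$. For $g\in\Gamma$, the element $\ev(\tau_{i_1}\cdots\tau_{i_l}g)$ is the value of $g$ at the same $\gamma_k$. The products $A_{i_1}\cdots A_{i_l}$ and $\partial'_{i_1}\cdots\partial'_{i_l}$ expand in subwords with the same rational coefficients, in the variables $b$ and $z$ respectively. Hence
\[
\langle\hP^{(n)}_u,g\rangle=\ev(\partial'_{i_1}\cdots\partial'_{i_l}g)
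\]
for a reduced word $i_1\cdots i_l$ of $u$.

The operator $\partial'_n$ annihilates every $\X_w$ with $w\in W_n$. Theorem \ref{thm:IMN} therefore gives $\langle\hP^{(n)}_u,X_\lambda\rangle=\delta_{u,w_\lambda}$ whenever $\lambda_1\le n$. By \eqref{eq:d}, the required coefficient is
\[
\langle\hP^{(n)}_u\hP^{(n)}_{u'},X_\nu\rangle=\sum_{\lambda,\mu}d^\nu_{\lambda\mu}\,\langle\hP^{(n)}_u,X_\lambda\rangle\langle\hP^{(n)}_{u'},X_\mu\rangle .
\]
Since $d^\nu_{\lambda\mu}=d^\nu_{\mu\lambda}$ vanishes unless $\lambda,\mu\subset\nu$, the corollary follows.
\end{proof}

Under Peterson's isomorphism \cite{LS}, these structure constants are equivariant Gromov--Witten invariants of the symplectic flag variety. Their Graham positivity is a consequence of Mihalcea's theorem \cite{Mi}. Theorem \ref{thm:LR} provides a combinatorial formula for them, and \eqref{eq:weight} bounds the multiplicity of each root in a term.

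\subsection{A problem on factorial $gp$- and $gq$-functions}\label{sec:K}

It is natural to ask for a version of Theorem \ref{thm:LR} for the factorial $gp$- and $gq$-functions with $\beta\ne0$. The non-equivariant form of this question was raised by Lewis and Marberg \cite{LM}. Our proof does not extend directly. For the ideal sheaf basis, the $K$-theoretic analogue of Lemma \ref{lem:Chev} involves chains of reflections, and some of these chains contribute with the opposite sign. We have not found a way to cancel them.

\end{document}
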